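\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\D{{\mathcal D}}
\def\K{{\mathcal K}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\supp{\operatorname{supp}}
\def\one{{\mathbf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Optimality of greedy approximation on $\ell_q$-hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Hilbert space the $\ell_q$-hull, $0<q<1$, of any bounded system admits $m$-term approximation with error of order $m^{1/2-1/q}$, while greedy algorithms guarantee only $m^{-1/2}$. We prove that a polynomial time algorithm with any exponent better than $1/2$ exists if and only if ${\rm P}={\rm NP}$. We also find the best exponent for each subexponential running time, provided that 3SAT needs time $2^{N^{1-o(1)}}$. The results cover all $\ell_p$, $1<p<\infty$, and Hilbert space systems with a prescribed decay of the entropy numbers. The main tool is a gluing inequality for sparse signed measures.
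\end{abstract}

\section{Introduction}

We start from a question left by Temlyakov's paper \cite{T13}. Let $\D=\{g_j\}_{j=1}^n$, $\|g_j\|\le1$, be a system in $L_p$ or $\ell_p$, $1<p<\infty$. For $0<q\le 1$ its $\ell_q$-hull is
$$
A_q(\D):=\Big\{\sum_j c_jg_j:\ \sum_j|c_j|^q\le1\Big\}.
$$
Let $\sigma_m(f,\D)$ be the error of best approximation of $f$ by linear combinations of $m$ elements of $\D$. Throughout, $\log:=\log_2$ and
$$
\beta:=\min(1/2,\,1-1/p),\qquad \kappa:=1/q-1 .
$$
DeVore and Temlyakov \cite{DT} for $p=2$, and Gao, Ing and Yang \cite{GIY} for general $p$, proved that
\begin{equation}\label{1.1}
\sigma_m(f,\D)\le C(p,q)\,m^{-\beta-\kappa},\qquad f\in A_q(\D).
\end{equation}
Denote by $\epsilon_k(A)$ the infimum of the radii for which $2^k$ balls cover $A$. In \cite{T13} the sharp bounds of \cite{GIY} for $\epsilon_k(A_q(\D))$ are derived from (\ref{1.1}). It is also shown there that for $q=1$ a greedy algorithm realizes (\ref{1.1}).

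For $q<1$ the proof of (\ref{1.1}) keeps the $m/2$ largest terms of an expansion of $f$ and approximates the remainder. But that expansion is not given to us. Can a greedy algorithm, or any other efficient method, realize (\ref{1.1}) for $q<1$? Can it at least improve on the rate $m^{-\beta}$, which follows from the inclusion $A_q(\D)\subset A_1(\D)$? We refer to the survey \cite{T03} for the background in Hilbert spaces. We answer both questions.

Fix rational $1<p<\infty$, $0<q<1$ and $0\le\theta<1$. An input $I$ consists of rational vectors $f,g_1,\dots,g_n\in\ell_p^d$ with $\|g_j\|_p\le 1$ and an integer $m\le n$. Its length in bits is $|I|$. A {\it $(\theta,\alpha)$-algorithm} is a deterministic algorithm that runs in time $|I|^{O(m^\theta)}$ and returns rational coefficients $c_j$, at most $m$ of them nonzero, such that
$$
\Big\|f-\sum_jc_jg_j\Big\|_p\le Cm^{-\alpha}\qquad\text{whenever } f\in A_q(\D).
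$$
The constant $C$ does not depend on the input. The case $\theta=0$ is polynomial time. We put no restriction on the size of the $c_j$ or on the way they are found.

\begin{Theorem}\label{T1.1}
{\rm(i)} There is a $(\theta,\beta+\theta\kappa)$-algorithm.

{\rm(ii)} A $(0,\alpha)$-algorithm with some $\alpha>\beta$ exists if and only if ${\rm P}={\rm NP}$.

{\rm(iii)} If there is a $(\theta,\alpha)$-algorithm with $\alpha>\beta+\theta\kappa$, then for some $\gamma<1$ the problem 3SAT with $N$ clauses can be solved in time $2^{O(N^\gamma)}$.

The lower bounds in {\rm(ii)} and {\rm(iii)} persist if the algorithm is only required to work for $n\le m^{1+\ve}$, with any fixed $\ve>0$.
\end{Theorem}

Thus, unless ${\rm P}={\rm NP}$, the exponent of the usual greedy algorithms is the best one in polynomial time, for every $q$. The conclusion of (iii) is much stronger than the failure of the Exponential Time Hypothesis (for the status of that hypothesis see \cite{ETH}), and we know of no such algorithm for 3SAT. If none exists, then $\beta+\theta\kappa$ is the exact exponent for every $\theta$.

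Siegel and Xu \cite{SX} proved that the Orthogonal Greedy Algorithm has the rate $m^{-r}$ on $A_1(\D)$ if
\begin{equation}\label{1.2}
\epsilon_k(A_1(\D))\le k^{-r},\qquad k\ge1,
\end{equation}
with $r>1/2$. For such systems the argument described above gives $\sigma_m(f,\D)\le Cm^{-r-\kappa}$ on $A_q(\D)$. Our second result shows that polynomial time algorithms are still limited by the entropy of the convex hull.

\begin{Theorem}\label{T1.2}
Let $p=2$ and $r>1/2$, and admit only systems satisfying {\rm(\ref{1.2})}. Then Theorem \ref{T1.1} holds with $\beta$ replaced by $r$.
\end{Theorem}

The lower bounds come from the following reduction. A vector is $m$-sparse if it has at most $m$ nonzero entries.

\begin{Theorem}\label{T1.3}
Fix $\ve>0$ and $C_0\ge1$. Given a 3CNF formula with $N\ge N_0(\ve,C_0)$ clauses and an integer $m\in[N,N^{C_0}]$, one can construct in polynomial time a matrix $\Phi$ and a vector $b$, with entries in $\{0,\pm1\}$, such that:

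{\rm(a)} $\Phi$ has at most $m^{1+\ve}$ columns, each column is $N^\ve$-sparse, and $b$ is $N^{1+\ve}$-sparse;

{\rm(b)} if the formula is satisfiable, then $b$ is a sum of at most $N^{1+\ve}$ distinct columns of $\Phi$;

{\rm(c)} otherwise $\|b-\Phi x\|_1\ge N^{1-\ve}$ for every $m$-sparse real vector $x$.
\end{Theorem}

We now describe earlier work. Particular greedy algorithms can be as slow as $m^{-1/2}$ even on a combination of two elements of $\D$ (see \cite{BT}). Best $m$-term approximation is NP-hard \cite{N,DMA}. Foster, Karloff and Thaler \cite{FKT} showed, under a quasi-polynomial hardness assumption, that it stays hard when a residual is allowed and the number of terms may grow by the factor $2^{(\log n)^{1-\ve}}$. Polynomial factors were recently obtained for the closest vector and nearest codeword problems \cite{O,S}. Hair and Sahai \cite{HS} obtained the factor $n^{1-\ve}$ for the sparsest nonzero solution of a homogeneous linear system over any field. These statements do not determine a rate on $A_q(\D)$. For that one needs a residual which is nearly as large as possible relative to the norms of the columns, for arbitrary real coefficients. For $\theta>0$ one also needs the almost linear bound in (b).

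The paper \cite{HS} is the closest to ours in method. It places signed weights on tables of restricted polynomials, as in \cite{DKRS}, bounds collisions by lossless expansion, and follows uniquely matched labels through planes. All of this occurs below, notably in Lemma \ref{L2.2}. What we add is a linear stability estimate in the $\ell_1$ norm (Theorem \ref{T2.1}) and a recursion based on it (Theorem \ref{T4.1}). We use the expanders of \cite{GUV} and their $\ell_1$ property from \cite{BGIKS}. The proof of Lemma \ref{L3.2}(ii) follows the testing of tensor codes \cite{BS,V}. Cones and minimal representatives, used in Section 2, are familiar from high-dimensional expansion.

Section 2 contains the gluing inequality, and Section 3 gives two settings in which it applies. In Section 4 we use it to replace a large space by a network of small ones. Theorem \ref{T1.3} is proved in Section 5. We deduce the lower bounds of Theorems \ref{T1.1} and \ref{T1.2} in Section 6 and give the matching algorithms in Section 7.

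\section{A general inequality}

A {\it charge} on a finite set is a real function $\mu$ on it, and $\|\mu\|:=\sum_x|\mu(x)|$. For a map $\pi$ we put $\pi\mu(y):=\sum_{\pi(x)=y}\mu(x)$. This operation preserves the total mass and increases neither the norm nor the size of the support. Families are indexed and may have repetitions. The symbol $\E$ refers to uniform and independent choices of their members.

Let $L\ge2$ and $\delta:=10^{-5}$. A family of maps $\pi$ with a common domain is {\it $(L,\delta')$-lossless} if
$$
\E|\pi(S)|\ge(1-\delta')|S|\qquad\text{whenever } |S|\le L .
$$
The word {\it lossless} alone means $(L,\delta)$-lossless. We call $x\in S$ {\it isolated} by $\pi$ if no other point of $S$ has the same image. The following facts are immediate.
\begin{itemize}
\item The expected number of non-isolated points of $S$ is at most $2\delta'|S|$.
\item Two distinct points have the same image with probability at most $2\delta'$.
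\item A subfamily containing at least half of the maps is $(L,2\delta')$-lossless.
\item Under composition of independently chosen maps the parameters $\delta'$ add.
\end{itemize}

For real $t\ne0$ set $S_t(\mu):=\{x:\mu(x)/t>1\}$. Then
\begin{equation}\label{2.1}
\int_\R|S_t(\mu)\triangle S_t(\mu')|\,dt=\|\mu-\mu'\|.
\end{equation}

\begin{Lemma}\label{L2.1}
For an $(L,\delta')$-lossless family and an $L$-sparse charge $\mu$,
$$
\E\|\pi\mu\|\ge(1-2\delta')\|\mu\|,\qquad
\E\int_\R|\pi(S_t(\mu))\triangle S_t(\pi\mu)|\,dt\le2\delta'\|\mu\|.
$$
\end{Lemma}
\begin{proof}
Order the support by decreasing $|\mu(x)|$. Let $\mu'$ be obtained from $\mu$ by keeping only the first support point in each fiber of $\pi$. Among the first $j$ points we discard on average at most $\delta'j$. Summation by parts gives $\E\|\mu-\mu'\|\le\delta'\|\mu\|$. Since $\pi$ is injective on $\supp\mu'$, we have $\|\pi\mu'\|=\|\mu'\|$ and $\pi(S_t(\mu'))=S_t(\pi\mu')$. Both bounds follow from the triangle inequality and (\ref{2.1}).
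\end{proof}

Let $G$ be a finite vector space over $\F_2$. For a subspace $K$ we write $\pi_K$ for the canonical map onto $G/K$, from $G$ or from any $G/J$ with $J\subset K$. A family $\K$ of subspaces is {\it lossless modulo $J$} if the maps $G/J\to G/(J+K)$, $K\in\K$, form a lossless family. Below $K_i$ always denotes a member of $\K_i$. A triple of families $\K_1,\K_2,\K_3$ is {\it admissible} if it has two properties.

(A1) For $\{i,j,l\}=\{1,2,3\}$ the family $\K_i$ is lossless modulo $0$, modulo every $K_j$, and modulo every $K_j+K_l$.

(A2) Suppose a coset $\xi_K\in G/K$ is chosen for each member $K$ of each family, and $\xi_{K_1},\xi_{K_2},\xi_{K_3}$ intersect pairwise with probability at least $0.99$. Then there are $x\in G$ and $i$ such that $x\in\xi_{K_i}$ with probability at least $0.9$.

\begin{Theorem}\label{T2.1}
Let $\K_1,\K_2,\K_3$ be admissible and let $M$ be a positive integer with $4M\le L$. For each member $K$ of each family let $\mu_K$ be an $M$-sparse charge on $G/K$. Then there is a $3M$-sparse charge $\nu$ on $G$ such that
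$$
\sum_{i}\E\|\mu_{K_i}-\pi_{K_i}\nu\|\le2000\sum_{i<j}\E\|\pi_{K_i+K_j}\mu_{K_i}-\pi_{K_i+K_j}\mu_{K_j}\|.
$$
\end{Theorem}
\begin{proof}
We first treat sets in place of charges.

\begin{Lemma}\label{L2.2}
Let $S_K\subset G/K$, $|S_K|\le L$. Put
$$
B:=\max_i\E|S_{K_i}|,\qquad
\Theta:=\sum_{i<j}\E\big|\pi_{K_i+K_j}(S_{K_i})\triangle\pi_{K_i+K_j}(S_{K_j})\big|.
$$
If $B>0$ and $\Theta\le B/500$, then there is $x\in G$ such that $x+K\in S_K$ for at least $4/5$ of the members of each family.
\end{Lemma}
\begin{proof}
We may assume $B=\E|S_{K_3}|$. Let $K,K'$ belong to different families and write $\pi=\pi_{K+K'}$. Call $\xi\in S_K$ and $\xi'\in S_{K'}$ {\it partners} if they have the same image under $\pi$, which means that they intersect, and each is isolated by $\pi$ in its own set. This defines a partial bijection. An element of $S_K$ without a partner is not isolated, or has its image outside $\pi(S_{K'})$, or shares its image with a non-isolated element of $S_{K'}$. By (A1) the expected number of such elements is at most $4\delta B+\E|\pi(S_K)\triangle\pi(S_{K'})|$.

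Given $K_1,K_2,K_3$ and $\xi\in S_{K_3}$, pass to partners successively in $S_{K_1}$, $S_{K_2}$ and $S_{K_3}$. If all three exist, the last one has the same image as $\xi$ under $\pi_{K_1+K_2+K_3}$. So it equals $\xi$ if $\xi$ is isolated by this map. When we return to $\xi$, we say that $\xi$ {\it lies in a triangle}. The expected number of elements of $S_{K_3}$ that do not lie in a triangle is at most $(12\delta B+\Theta)+4\delta B$.

Now choose $K_1,K_1',K_2,K_2',K_3$ independently. Call $\xi\in S_{K_3}$ good if it lies in a triangle for all four choices from $\{K_1,K_1'\}\times\{K_2,K_2'\}$. The expected number of good elements is at least
$$
B-64\delta B-4\Theta\ge0.99B.
$$
Their partners in $S_{K_1'}$ are distinct, and $\E|S_{K_1'}|\le B$. Hence we can fix $K_1'$, $K_2'$ and $\xi^*\in S_{K_1'}$ so that, with probability at least $0.99$ over $K_1,K_2,K_3$, the coset $\xi^*$ is the partner of a good element.

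Let $\xi_{K_2}$ and $\xi_{K_3}$ be the partners of $\xi^*$ in $S_{K_2}$ and $S_{K_3}$. Let $\xi_{K_1}$ be the partner in $S_{K_1}$ of the partner of $\xi^*$ in $S_{K_2'}$. Where a partner is missing, choose the coset arbitrarily. With probability at least $0.99$ the three cosets $\xi_{K_i}$ belong to the sets $S_{K_i}$ and intersect pairwise. Take $x$ and $i$ from (A2), and let $j\ne i$. For at least $0.98$ of the members $K_j$, the coset $\xi_{K_j}$ meets $\xi_{K_i}$ with probability at least $1/2$. For such $K_j$ the cosets $\xi_{K_j}$ and $x+K_j$ have the same image under $\pi_{K_i+K_j}$ with probability at least $0.4>2\delta$. By (A1) they are equal. This proves the lemma.
\end{proof}

We return to Theorem \ref{T2.1}. Start with $T=\emptyset$. As long as there is $x\in G\setminus T$ with $x+K_1\in\supp\mu_{K_1}\cup\pi_{K_1}(T)$ for at least half of the members $K_1$, add it to $T$. At every stage
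$$
\E|\supp\mu_{K_1}\cup\pi_{K_1}(T)|\le M+|T|/2 .
$$
For $|T|=3M$ this contradicts (A1). So the process stops with $|T|<3M$.

Let $\nu$ minimize $\Sigma:=\sum_i\E\|\mu_{K_i}-\pi_{K_i}\nu\|$ among the charges supported on $T$. The charges $\rho_K:=\mu_K-\pi_K\nu$ are $4M$-sparse. Let $\Delta$ be the sum on the right side of the theorem. It does not change when the $\mu_K$ are replaced by the $\rho_K$. Suppose that $\Sigma>2000\Delta$. Let $B_t$ and $\Theta_t$ be the quantities of Lemma \ref{L2.2} for the sets $S_t(\rho_K)$. By (\ref{2.1}) and Lemma \ref{L2.1},
$$
\int_\R B_t\,dt\ge\Sigma/3,\qquad \int_\R\Theta_t\,dt\le\Delta+4\delta\Sigma<\Sigma/1500 .
$$
Hence Lemma \ref{L2.2} applies for some $t\neq0$. It gives a point $x$ with $\rho_K(x+K)/t>1$ for at least $4/5$ of the members of each family. Since the process above has stopped, $x\in T$. Add $t$ to $\nu(x)$. Then $\|\rho_K\|$ decreases by $|t|$ for these members, and increases by at most $|t|$ for the others. This contradicts the minimality of $\Sigma$.
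\end{proof}

\section{Admissible triples}

Let $\F$ be a finite field of characteristic $2$, and let $V$ be the space of polynomials over $\F$ of degree less than $a$. Let $E$ be an irreducible polynomial of degree $a$, and let $h\ge2$ be a power of $2$. For $y\in\F$ define the $\F_2$-linear map
$$
\Gamma_y(f):=\big((f^{h^i}\bmod E)(y)\big)_{0\le i<t},\qquad f\in V.
$$
Guruswami, Umans and Vadhan \cite[Theorem 3.3]{GUV} proved that
\begin{equation}\label{3.1}
\sum_{y\in\F}\big(|S|-|\Gamma_y(S)|\big)\le(a-1)(h-1)t\,|S|\qquad\text{for } S\subset V,\ |S|\le h^t .
\end{equation}
The polynomial $E$ can be found deterministically in time polynomial in $a\log|\F|$ (see \cite{Sh}). So the maps in this section can be constructed in time polynomial in their number and in the dimensions involved.

\begin{Lemma}\label{L3.1}
For every $\ve>0$ there is $c=c(\ve)$ with the following property. For all $\ell,s\ge2$ there is a $(2^s,\delta)$-lossless family of at most $(\ell s)^c$ linear maps on $\F_2^\ell$, with values in a space of dimension at most $(1+\ve)s+c\log(\ell s)$.
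\end{Lemma}
\begin{proof}
Put $j=\lceil1/\ve\rceil$ and $u=\lceil\log(\ell s/\delta)\rceil$. Apply (\ref{3.1}) with $a=\ell$, $h=2^{ju}$, $|\F|=2^{(j+1)u}$ and $t=\lceil s/(ju)\rceil$, and restrict to polynomials with coefficients in $\F_2$.
\end{proof}

Now let $L=2^s$, $h=2$, $t=s$, and put $k_y:=\ker\Gamma_y$. The functionals
$$
\Lambda_{y,i}(f):=\big((f^{2^i}\bmod E)(y)\big)^{1/2^i}
$$
are $\F$-linear. Hence $k_y$ is an $\F$-subspace of $V$ of codimension at most $s$. Its elements vanish at $y$. All tensor products below are over $\F$, and $W$ is any finite-dimensional space over $\F$.

\begin{Lemma}\label{L3.2}
{\rm(i)} For nonempty $Y\subset\F$ the maps $V\otimes W\to(V/k_y)\otimes W$, $y\in Y$, form an $(L,as/|Y|)$-lossless family.

{\rm(ii)} Let $G=V\otimes V\otimes V\otimes W$ and $Y_i\subset\F$, $|Y_i|\ge as/\delta$. Let $\K_i$ consist of the subspaces obtained by replacing the $i$th factor with $k_y$, $y\in Y_i$. Then the triple $\K_1,\K_2,\K_3$ is admissible.
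\end{Lemma}
\begin{proof}
(i) Enlarge $W$ so that its dimension is coprime to $a$, and identify it with an extension field $\F'$. The polynomial $E$ stays irreducible over $\F'$. For $y\in\F$ the functionals defined over $\F'$ are $\F'$-linear and agree with $\Lambda_{y,i}$ on $V$. So they equal $\Lambda_{y,i}\otimes{\rm id}$. Apply (\ref{3.1}) over $\F'$ and drop the nonnegative terms with $y\notin Y$.

(ii) Property (A1) follows from (i). Let cosets be given as in (A2). For $i=1,2$ let $Y_i'\subset Y_i$ index those $\xi_{K_i}$ that meet $\xi_{K_3}$ with probability greater than $3/4$. Then $|Y_i'|\ge0.96|Y_i|$. Two such cosets $\xi_{K_1}$, $\xi_{K_2}$ have the same image modulo $K_1+K_2+K_3$ with probability greater than $1/2$. By (A1) they have the same image modulo $K_1+K_2$.

Let $Q_i:V\to\bigoplus_{y\in Y_i'}V/k_y$ be the natural maps. They are injective, because a nonzero vector lies in $k_y$ for at most $2\delta|Y_i|$ values of $y$. Collect the chosen cosets of the first two families into tensors $x_1$ and $x_2$. Omitting the last two factors from the notation, we have shown that $({\rm id}\otimes Q_2)x_1=(Q_1\otimes{\rm id})x_2$. Let $Q_1^-$ be a left inverse of $Q_1$ and put $x:=(Q_1^-\otimes{\rm id})x_1$. Then $({\rm id}\otimes Q_2)x=x_2$. Thus $x\in\xi_{K_2}$ for all indices in $Y_2'$.
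\end{proof}

\begin{Lemma}\label{L3.3}
Let $\{\eta_v\}$ be a $(4^eL,\delta)$-lossless family of linear maps on $G$. Let $\K$ consist of subspaces $K_v\subset\ker\eta_v$ of dimension $e$. Then $\K$ is lossless modulo every subspace $J$ of dimension at most $2e$, and three copies of $\K$ form an admissible triple.
\end{Lemma}
\begin{proof}
Let $S\subset G/J$, $|S|\le L$, and let $\tilde S\subset G$ be the union of these cosets. A coset of $J+K_v$ contains at most $|J|$ cosets of $K_v$. Therefore
$$
|J|\,\E|\pi_{J+K_v}(S)|\ge\E|\eta_v(\tilde S)|\ge(1-\delta)|J||S|.
$$
This proves the first claim and (A1). Applying the assumption to the set $J$, we see that $J\cap K_v\ne0$ with probability at most $2\delta$. So the sum of three random members is direct with probability at least $1-4\delta$.

Given cosets as in (A2), fix the first two members so that, for at least $0.9$ of the third members, the sum is direct and the cosets intersect pairwise. Translate so that $0\in\xi_{K_1}\cap\xi_{K_2}$. For these $K_3$ the coset $\xi_{K_3}$ contains some $x_1\in K_1$ and $x_2\in K_2$. Then $x_1-x_2\in K_3$, which forces $x_1=0$. Hence $0\in\xi_{K_3}$.
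\end{proof}

\section{Networks}

A {\it network} is a finite multigraph without loops, with an $\F_2$-space attached to each node and to each edge. An edge joining $u$ and $u'$ carries linear maps $\phi$ and $\phi'$ from the spaces $G_u$ and $G_{u'}$ to its own space. A {\it labeling} is a choice of $x_u\in G_u$ such that $\phi x_u=\phi'x_{u'}$ on every edge. A {\it state} is a choice of charges $\mu_u$ on the spaces $G_u$. Its {\it defect} is the sum of $\|\phi\mu_u-\phi'\mu_{u'}\|$ over all edges.

\begin{Theorem}\label{T4.1}
For every rational $0<\ve\le1/100$ there is $\gamma>0$ such that the following holds for all large integers $M$. Let $\dim G\le M^\gamma$, and let $\la_j:G\to G_j$, $1\le j\le n_0$, be linear maps with $\dim G_j\le(1+4\ve)\log M$. In time polynomial in $n_0M$ one can construct a network, consisting of output nodes $o_j$ with spaces $G_j$ and of inner nodes, such that:

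{\rm(a)} it has at most $n_0M^\ve$ edges and no isolated nodes, and all its spaces have dimension at most $(1+6\ve)\log M$;

{\rm(b)} for every $x\in G$ there is a labeling with $x_{o_j}=\la_jx$ for all $j$;

{\rm(c)} for every state that is $M$-sparse at each inner node there is an $M^{1+\ve/2}$-sparse charge $\nu$ on $G$ such that $\sum_j\|\la_j\nu-\mu_{o_j}\|$ is at most $M^\ve$ times the defect.
\end{Theorem}
\begin{proof}
Put $s=\lceil(1+\ve)\log M\rceil$, $L=2^s$, $\ell_0=(1+4\ve)\log M$ and $\ell_1=(1+6\ve)\log M$. Constants in this proof depend only on $\ve$. If $\gamma$ is small, Lemma \ref{L3.1} gives, on any space of dimension at most $M^\gamma$, a lossless family $\{\eta_v\}$ whose values have at most $(1+3\ve)\log M$ bits. To {\it compare} two nodes through linear maps $\phi,\phi'$ means to join them by the edges $(\eta_v\phi,\eta_v\phi')$ for all $v$. By Lemma \ref{L2.1} these edges contribute at least $\frac12\|\phi\mu-\phi'\mu'\|$ to the defect, provided this difference is $L$-sparse.

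We begin with one inner node $G$, joined to each $o_j$ by the edge $(\la_j,{\rm id})$. We then split large nodes repeatedly. All edge spaces will keep dimension at most $\ell_0$.

{\it Preparing a node.} Let $\ell:=\dim G_u>\ell_1$. We shall construct an admissible triple with $\ell^{O(1)}$ members. For each edge map $\phi$ at $u$ we shall also construct a subspace $J\subset\ker\phi$ modulo which $\K_1$ is lossless.

Suppose first that $\ell>(\log M)^{10}$. Take $a=\lceil\ell^{1/7}\rceil$, let $|\F|$ be the least power of $2$ exceeding $as/\delta$, and let $\dim W=\lceil\ell/a^3\rceil$. Replace $G_u$ with $V^{\otimes3}\otimes W$, composing the edge maps with an $\F_2$-linear surjection onto $G_u$. Labels lift through this surjection and charges are pushed forward by it. Use the triple of Lemma \ref{L3.2} with $Y_i=\F$. Each coordinate of $\phi$ is the trace of an $\F$-linear functional. Hence $\phi$ vanishes on $J:=V^{\otimes3}\otimes W_0$ for some $W_0\subset W$ of codimension at most $a^3\ell_0$. By Lemma \ref{L3.2}(i), $\K_1$ is lossless modulo $J$. The quotients by $J$ and by the members of the triple have $\F_2$-dimension $O(s\,\ell^{6/7}\log\ell)$, which is at most $\ell^{0.97}$.

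Suppose now that $\ell_1<\ell\le(\log M)^{10}$, and put $e=\lceil\ve\ell\rceil$. Apply Lemma \ref{L3.1} with $s+2e$ in place of $s$. Its maps have rank at most
$$
(1+\ve)(s+2e)+O(\log\log M)\le\ell-e,
$$
because $(1-3.02\ve)(1+6\ve)>(1+\ve)^2$. So Lemma \ref{L3.3} gives a triple. Since $\ell-\ell_0\ge e$, we can take any $e$-dimensional $J\subset\ker\phi$. All quotients have dimension at most $(1-\ve)\ell$.

{\it Splitting a node.} Replace $u$ with the nodes $G_u/K$, one for each member $K$ of each family. For each edge at $u$, with map $\phi$ and subspace $J$, do three things.
\begin{itemize}
\item Create a node $G_u/J$ and move this end of the edge to it.
\item Compare the new node with every $G_u/K_1$ through $\pi_{J+K_1}$.
\item Compare all pairs $G_u/K_i$, $G_u/K_j$, $i<j$, through $\pi_{K_i+K_j}$. These edges are created anew for each edge at $u$.
\end{itemize}
A labeling of the old network induces one of the new network.

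Conversely, take a new state that is $M'$-sparse at the inner nodes, with $4M'\le L$. Theorem \ref{T2.1} gives a $3M'$-sparse charge $\nu_u$ on $G_u$. Fix an edge at $u$. Let $d_1$ and $d_2$ be the defects of the second and third groups above, and let $\mu_J$ be the charge on its node $G_u/J$. Since $\K_1$ is lossless modulo $J$,
\begin{align*}
\|\pi_J\nu_u-\mu_J\|&\le2\,\E\|\pi_{J+K_1}\nu_u-\pi_{J+K_1}\mu_J\|\\
&\le2\,\E\|\pi_{K_1}\nu_u-\mu_{K_1}\|+4d_1\le8000(d_1+d_2).
\end{align*}
In one round we split all nodes of dimension greater than $\ell_1$. We have shown that a new state yields an old one, with the same output charges, whose sparsity is at most $3$ times larger and whose defect is at most $8000$ times larger.

{\it Counting.} If the largest dimension is $\ell$, a round multiplies the number of edges by $\ell^{O(1)}$. While $\ell>(\log M)^{10}$, it reduces $\ell$ to at most $\max(\ell^{0.97},(\log M)^{10})$. After that it reduces $\ell$ to at most $\max((1-\ve)\ell,\ell_1)$. So there are $O(\log\log M)$ rounds, and the final number of edges is at most
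$$
n_0M^{O(\gamma)}(\log M)^{O(\log\log M)}\le n_0M^\ve
$$
for small $\gamma$. Undoing all rounds multiplies the sparsity and the defect by $(\log M)^{O(1)}$. In particular, the condition $4M'\le L$ holds throughout. The defect of the initial network is $\sum_j\|\la_j\nu-\mu_{o_j}\|$, and (c) follows.
\end{proof}

\section{The reduction}

We prove Theorem \ref{T1.3} with $O(\ve)$ in place of $\ve$, the implied constant depending only on $C_0$. This suffices. Fix a small rational $\ve$, then an integer $D$ that is large in terms of $\ve$, and let $N$ be large. Put
$$
M=\lceil m/N^{1-\ve}\rceil,\quad s=\lceil(1+\ve)\log M\rceil,\quad L=2^s,\quad a=3\lceil N^{1/D}\rceil .
$$
Note that $N^\ve\le M\le N^{C_0}$. Let $\F$ be the field of $Q$ elements, where $Q$ is the least power of $2$ exceeding $6asD/\delta$. Then $N\le Q^D\le N^{1+\ve}$. Fix $H\subset\F$ with $|H|=a$.

\medskip
{\bf Polynomial identities.} This step is a standard arithmetization (compare \cite{BFLS,PS}). We may assume that every clause has three literals. Repeat clauses so that there are $a^D/3$ of them. Identify the occurrences of literals with the points of $H^D$, so that the three points of a clause differ only in the first coordinate. Let $\tau$ be a permutation of $H^D$ whose cycles are the clauses. Let $\sigma$ be a permutation whose cycles are the sets of occurrences of the variables. Let $c(z)\in\{0,1\}$ be the value of the variable that makes the literal at $z$ true.

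We can write $\sigma=\rho_1\circ\dots\circ\rho_{2D-1}$, where each $\rho_i$ is a permutation changing only one coordinate. Indeed, form a bipartite multigraph on two copies of $H^{D-1}$, with an edge for each $z$ joining the last $D-1$ coordinates of $z$ to those of $\sigma(z)$. It is $a$-regular, so by K\"onig's theorem its edges can be properly colored by $H$ in polynomial time. Change the first coordinate of each point to its color, permute inside the slices by induction, and change the first coordinate again.

Let a permutation $\rho$ change only the $j$th coordinate. For a polynomial $U$ on $\F^D$ set
$$
U^\rho(z):=\sum_{t\in H}\Pi_t(z)\,U(z_1,\dots,z_{j-1},t,z_{j+1},\dots,z_D).
$$
Here $\Pi_t$ has individual degrees less than $a$ and equals the indicator of $\{z:\rho(z)_j=t\}$ on $H^D$. Thus $U^\rho=U\circ\rho$ on $H^D$.

Let $V$ be the space of polynomials in one variable of degree less than $6a$. Our unknown is a tuple $F\in G:=V^{\otimes D}\otimes\F^w$, $w=2D^2+2D-1$, consisting of polynomials $U_0,\dots,U_{2D-2}$ and $R_{ij}$, $1\le i\le2D$, $1\le j\le D$. Put $U_{2D-1}:=U_0$. Let $c_l$ interpolate $c\circ\tau^l$ on $H^D$ with individual degrees less than $a$, and define
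$$
E_i:=U_i-U_{i-1}^{\rho_i}\quad(1\le i<2D),\qquad E_{2D}:=\prod_{l=0}^2\big(U_0^{\tau^l}-c_l\big).
$$
Consider the identities
\begin{equation}\label{5.1}
E_i(z)=\sum_{j=1}^DR_{ij}(z)\prod_{t\in H}(z_j-t),\qquad 1\le i\le2D .
\end{equation}

They have a solution in $G$ if and only if the formula is satisfiable. Given a satisfying assignment, let $U_0$ interpolate it and let $U_i$ interpolate $U_{i-1}\circ\rho_i$. The $E_i$ vanish on $H^D$ and have individual degrees less than $6a$, so successive division gives the $R_{ij}$. Conversely, (\ref{5.1}) implies that $U_0\circ\sigma=U_0$ on $H^D$ and that every clause contains a point with $U_0(z)=c(z)$.

For any $F\in G$ both sides of (\ref{5.1}) have total degree less than $21aD\le Q/2$. So an identity that fails as an identity of polynomials fails at no fewer than half of the points of $\F^D$. Its validity at $z$ is a condition on a vector $\la_{z,i}(F)\in\F^4$. This vector depends linearly on the restriction of $F$ to one axis-parallel line through $z$, whose direction depends only on $i$.

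\medskip
{\bf The matrix.} A {\it flat} is a subset of $\F^D$ obtained by fixing some coordinates. Its {\it orientation} is the set of these coordinates, and a {\it plane} is a flat of dimension $2$. For a flat $P$ let $G_P$ be the quotient of $G$ in which the $j$th factor $V$ is replaced by $V/k_y$ whenever $z_j=y$ is fixed on $P$. The subspaces $k_y$ are those of Section 3, with $6a$ in place of $a$. We write $\pi_P$ for the map onto $G_P$ from $G$ or from the space of a larger flat. The restriction of $F$ to $P$ is determined by $\pi_PF$. For points and planes the $\F_2$-dimension of $G_P$ is at most $N^{3/D}$, which is less than the bound $M^\gamma$ of Theorem \ref{T4.1}.

Embed the spaces $G_z$ of the points into one space of dimension at most $N^{3/D}$. Take a lossless family $\{\eta_v\}$ on it from Lemma \ref{L3.1}. For large $D$ it has at most $N^\ve$ members, with values of at most $(1+3\ve)\log M$ bits. Set $\psi_{z,v}:=\eta_v\pi_z$. For every flat $P$ the maps $\psi_{z,v}$, $z\in P$, form an $(L,2\delta)$-lossless family on $G_P$, by Lemma \ref{L3.2}(i) and composition. If $Z$ contains at least half of the points of $P$, Lemma \ref{L2.1} therefore gives
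\begin{equation}\label{5.2}
\|\rho\|\le4\,\E_{z\in P,\,v}\,\one_Z(z)\|\psi_{z,v}\rho\|
\end{equation}
for all $L$-sparse charges $\rho$ on $G_P$.

For each $i$ fix an orientation of planes containing the direction used by $\la_{z,i}$. Let $P_i(z)$ be the plane of this orientation through $z$. For each plane $P$ apply Theorem \ref{T4.1} to $G_P$, with the output maps
$$
\psi_{z,v}\quad(z\in P)\qquad\text{and}\qquad \psi_{z,v,i}:=(\psi_{z,v},\la_{z,i})\quad(P_i(z)=P).
$$
This is allowed, since $4\log Q\le\ve\log M$ for large $D$. Join these networks by identifying all output nodes with the same index $(z,v)$. At a node $(z,v,i)$ forbid the labels whose second component violates the $i$th identity at $z$.

The columns of $\Phi$ are indexed by pairs consisting of a node and a label that is not forbidden. So a vector $x$ is a state $(\mu_u)$ vanishing on the forbidden labels. Define $\Phi$ and $b$ so that $\Phi x-b$ lists the entries of $\phi\mu_u-\phi'\mu_{u'}$ for all edges, followed by the numbers $\sum_y\mu_{z,v}(y)-1$ for all $(z,v)$.

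There are $N^{1+O(\ve)}$ nodes. Each has degree $N^{O(\ve)}$ and at most $M^{1+6\ve}$ labels. Since $NM\le2mN^\ve$, this proves (a) of Theorem \ref{T1.3}, and the construction takes polynomial time. A solution of (\ref{5.1}) gives a labeling that avoids the forbidden labels. Its indicator vector solves $\Phi x=b$, which proves (b).

\medskip
{\bf Proof of (c).} Suppose that the formula is unsatisfiable and $x$ is $m$-sparse. Put
$$
\zeta:=M^\ve Q^{2-D}\|\Phi x-b\|_1 .
$$
Below $C$ denotes constants depending only on $D$. It suffices to prove that $\zeta\ge1/C$.

Call a plane {\it good} if the inner nodes of its network carry at most $M$ nonzero entries of $x$. At most $N^{1-\ve}$ planes are bad. This is a fraction $o(1)$ of the $Q^{D-2}\ge N^{1-2/D}$ planes of any orientation. For a flat of dimension at least $3$, consider the three families of its hyperplanes obtained by fixing one of its first three free coordinates. Call the flat good if in each family the fraction of bad hyperplanes is at most $1/(100D)$. By Markov's inequality and induction, a fraction $o(1)$ of the flats of each orientation is bad. In particular, $\F^D$ is good.

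For each good flat $P$ of dimension $j\ge2$ we construct a set $Z_P\subset P$ and a $3^jM^{1+\ve/2}$-sparse charge $\nu_P$ on $G_P$ with two properties. First, $Z_P$ omits at most a fraction $j/(100D)$ of each hyperplane of $P$. Second, put
$$
e(P):=\E_{z\in P,\,v}\,\one_{Z_P}(z)\|\psi_{z,v}\nu_P-\mu_{z,v}\|,
$$
and $e(P):=0$ for bad flats. Then $\E\,e(P)\le C\zeta$ over the flats of each orientation. For large $N$ all sparsities that occur are less than $L/4$.

For a plane take $Z_P=P$ and take $\nu_P$ from Theorem \ref{T4.1}(c). Now let $P$ be good and of dimension $j+1\ge3$. Let $P_1,P_2,P_3$ range over its three families of hyperplanes. Define $Z_P$ as the union of the sets $Z_{P_i}$ over all good $P_i$. Any hyperplane of $P$ is transversal to one of the three families and meets each of its members in a hyperplane of that member. This gives the first property.

If $P_i$ and $P_l$, $i\ne l$, are good, then $Z_{P_i}\cap Z_{P_l}$ contains at least half of $P_i\cap P_l$. Apply (\ref{5.2}) on $P_i\cap P_l$ and insert $\mu_{z,v}$ by the triangle inequality. Averaging over the good pairs, we get
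$$
\E_{\rm good}\|\pi_{P_i\cap P_l}\nu_{P_i}-\pi_{P_i\cap P_l}\nu_{P_l}\|\le C\big(\E\,e(P_i)+\E\,e(P_l)\big).
$$
By Lemma \ref{L3.2}(ii) the good hyperplanes define an admissible triple in $G_P$. Theorem \ref{T2.1} gives a charge $\nu_P$ with
$$
\sum_i\E_{\rm good}\|\pi_{P_i}\nu_P-\nu_{P_i}\|\le C\sum_i\E\,e(P_i).
$$
By the definition of $Z_P$ this implies $e(P)\le C\sum_i\E\,e(P_i)$. Averaging over $P$ completes the induction.

Let $\nu$ and $Z$ be the charge and the set obtained for $\F^D$. The set $Z$ has density at least $0.99$. Compare the total mass of $\nu$ with that of $\mu_{z,v}$, $z\in Z$, and use the last rows of $\Phi$. This gives
\begin{equation}\label{5.3}
\|\nu\|\ge1-C\zeta .
\end{equation}
Every $F\in G$ fails one of the identities (\ref{5.1}). Hence there is $i$ such that the restriction $\nu'$ of $\nu$ to the tuples failing the $i$th identity has $\|\nu'\|\ge\|\nu\|/(2D)$.

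Call a plane {\it regular} if it is good and at least half of its points lie in $Z$. Let $Z'$ be the set of $z$ for which $P_i(z)$ is regular. Its density is at least $0.9$. By (\ref{5.2}),
$$
\E_z\,\one_{Z'}(z)\|\pi_{P_i(z)}\nu-\nu_{P_i(z)}\|\le C\zeta .
$$
Let $\chi_z$ be the indicator of the failure of the $i$th identity at $z$, regarded as a function on $G$ or on the labels of the node $(z,v,i)$. We have $\chi_z\mu_{z,v,i}=0$ and $\chi_z\nu=\chi_z\nu'$. So the last bound and Theorem \ref{T4.1}(c) give
\begin{equation}\label{5.4}
\E_{z,v}\,\one_{Z'}(z)\|\chi_z\cdot\psi_{z,v,i}\nu'\|\le C\zeta .
\end{equation}
On the other hand, $\|(1-\chi_z)\cdot\psi_{z,v,i}\nu'\|\le\|(1-\chi_z)\nu'\|$, and therefore
$$
\|\chi_z\cdot\psi_{z,v,i}\nu'\|\ge\|\chi_z\nu'\|-\big(\|\nu'\|-\|\psi_{z,v,i}\nu'\|\big).
$$
The expression in parentheses is nonnegative, and by Lemma \ref{L2.1} its mean is at most $4\delta\|\nu'\|$. Each tuple in $\supp\nu'$ fails the identity at no fewer than $0.4\,Q^D$ points of $Z'$. Hence the left side of (\ref{5.4}) is at least $(0.4-4\delta)\|\nu'\|$. Thus $\|\nu\|\le C\zeta$, and (\ref{5.3}) gives $\zeta\ge1/C$. Theorem \ref{T1.3} is proved. \qed

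\section{Applications}

We prove the lower bounds in Theorems \ref{T1.1} and \ref{T1.2}.

\begin{proof}[Proof of the lower bounds in Theorem \ref{T1.1}]
Put $\bar p=\min(p,2)$, so that $\beta=1-1/\bar p$. We need a rational operator $T$, computable in time polynomial in $d$, such that
$$
c(p)\|y\|_{\bar p}\le\|Ty\|_p\le\|y\|_{\bar p},\qquad y\in\R^d.
$$
For $p\le2$ take the identity. For $p>2$ let $k=\lceil p/2\rceil$, and take $2k$-wise independent uniform signs $r_1,\dots,r_d$ on a uniform probability space of size $d^{O(1)}$. For example, use one bit of the values of a random polynomial of degree less than $2k$ over $\F_{2^{\lceil\log d\rceil}}$. The $L_2$ and $L_{2k}$ norms of $\sum y_jr_j$ are the same as for independent signs. So its $L_p$ norm lies between $\|y\|_2$ and $\sqrt{2k}\,\|y\|_2$, and a rational multiple of this map serves as $T$.

Suppose there is a $(\theta,\alpha)$-algorithm with $\alpha>\beta+\theta\kappa$. Choose a rational $\theta'\in(\theta,1)$ with $\beta+\theta'\kappa<\alpha$. Apply Theorem \ref{T1.3} with $m=\lceil N^{1/\theta'}\rceil$ and a small rational $\ve$. Add zero columns if necessary, so that the number of columns satisfies $m\le n\le m^{1+\ve}$. Let $\la$ and $\tau$ be the largest powers of $2$ not exceeding $N^{-\ve}$ and $N^{-(1+\ve)/q}$. With $\Phi_j$ the columns of $\Phi$, put
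\begin{equation}\label{6.1}
g_j:=\la\,T\Phi_j,\qquad f:=\la\tau\,Tb .
\end{equation}
Then $\|g_j\|_p\le1$. For an $m$-sparse $x$ the vector $b-\Phi x$ is $2mN^\ve$-sparse. If $\|b-\Phi x\|_1\ge N^{1-\ve}$, H\"older's inequality gives
\begin{equation}\label{6.2}
\Big\|f-\sum_j\tau x_jg_j\Big\|_p\ge c\,\la\tau N^{1-\ve}(mN^\ve)^{-\beta}\ge c'\,m^{-\beta-\theta'\kappa-(3+1/q)\ve}.
\end{equation}
For small $\ve$ and large $N$ this exceeds the error $Cm^{-\alpha}$ of the algorithm.

Run the algorithm on (\ref{6.1}), write its output as $\tau x$, and test whether $\|b-\Phi x\|_1<N^{1-\ve}$. If the formula is satisfiable, then $f\in A_q(\D)$ by Theorem \ref{T1.3}(b), so the test succeeds by (\ref{6.2}). Otherwise it fails by Theorem \ref{T1.3}(c). The total time is $2^{O(N^{\theta/\theta'}\log N)}$. This proves (iii). For $\theta=0$ the time is polynomial, and so ${\rm P}={\rm NP}$.
\end{proof}

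\begin{proof}[Proof of the lower bounds in Theorem \ref{T1.2}]
By \cite[Corollary 3.3]{T13}, any $n$ vectors in the unit ball of a Hilbert space satisfy
$$
\epsilon_k(A_1(\D))\le C\begin{cases}(\log(2n/k)/k)^{1/2},&k\le n,\\ 2^{-k/n}n^{-1/2},&k\ge n.\end{cases}
$$
(The result is stated for normalized systems, and normalizing only enlarges $A_1(\D)$.) For $r>1/2$ this gives $k^r\epsilon_k(A_1(\D))\le C(r)n^{r-1/2}$ for all $k$. Multiply $\la$ in (\ref{6.1}) by a sufficiently small power of $2$ of order $n^{1/2-r}$. Then (\ref{1.2}) holds. Since $n\le m^{1+\ve}$, the right side of (\ref{6.2}) becomes $c\,m^{-r-\theta'\kappa-O(\ve)}$. The rest of the proof is unchanged.
\end{proof}

\section{A greedy algorithm}

It remains to give the upper bounds. They are simple: we search for the $s$ largest terms and treat the remainder greedily. The greedy step is the incremental algorithm of \cite{DGDS}. We use the elementary fact that if $\sum|c_j|^q\le1$ and $\Lambda$ indexes the $s$ largest $|c_j|$, then
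\begin{equation}\label{7.1}
\sum_{j\notin\Lambda}|c_j|\le s^{-\kappa}.
\end{equation}

\begin{Theorem}\label{T7.1}
Let $m\ge2$ and $1\le s\le\lceil m/2\rceil$. In time $|I|^{O(s)}$ one can find an $m$-term combination $G_m$ such that
$$
\|f-G_m\|_p\le\inf_{\phi\in A_q(\D)}\|f-\phi\|_p+C(p,q)\,s^{-\kappa}m^{-\beta}.
$$
\end{Theorem}
\begin{proof}
First let $h$ be any vector, and let $\phi$ be a point of $A_1(\D)$ nearest to $h$. Put $k=m-s$ and $S_0=0$. For $t=1,\dots,k$ set $S_t=S_{t-1}+h-\varphi_t$, where $\varphi_t\in\{\pm g_j\}$ minimizes $\|S_t\|$ up to an additive error $1/k$.

Let $\varphi$ be a random element of $\{\pm g_j\}$ with mean $\phi$. Put $y=S_{t-1}+h-\phi$ and $\xi=\phi-\varphi$. Then $\|S_t\|\le\E\|y+\xi\|+1/k$ and $\|\xi\|\le2$. If $\|y\|\le k^{1-\beta}$, then $\|S_t\|\le k^{1-\beta}+3$. Otherwise we use that the modulus of smoothness of $\ell_p$ is at most $C(p)u^{\bar p}$ and that $\E\|y-\xi\|\ge\|y\|$. This gives
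$$
\E\|y+\xi\|\le\|y\|+C\|y\|^{1-\bar p}\le\|S_{t-1}\|+\|h-\phi\|+Ck^{-\beta}.
$$
Summing over $t$ and dividing by $k$, we obtain
\begin{equation}\label{7.2}
\Big\|h-\frac1k\sum_{t=1}^k\varphi_t\Big\|\le\|h-\phi\|+Ck^{-\beta}.
\end{equation}

Now let $\tau$ be a power of $2$ in $[s^{-\kappa},2s^{-\kappa}]$. Enumerate all $s$-term combinations $u$ whose coefficients are multiples of $\tau/m^2$ in $[-1,1]$. There are $n^{O(s)}$ of them. For each $u$ run the procedure above on $h=(f-u)/\tau$ and form $u+\frac\tau k\sum\varphi_t$. Return the result closest to $f$, up to an additive error $\tau/m$. By (\ref{7.1}) every element of $A_q(\D)$ is within $\tau/m$ of one of the sets $u+\tau A_1(\D)$. So (\ref{7.2}) gives the claim.
\end{proof}

Taking $s=\lceil m^\theta/2\rceil$ proves Theorem \ref{T1.1}(i).

For Theorem \ref{T1.2}(i), enumerate the sets $\Lambda$ of this size. Let $P$ be the orthogonal projector onto the orthogonal complement of $\{g_j\}_{j\in\Lambda}$. Run $m-s$ steps of the Orthogonal Greedy Algorithm for $Pf$ and the system $P\D$, in rational arithmetic. Then project $f$ onto the span of the $g_j$ that were selected or have $j\in\Lambda$, and keep the best result. The system $P\D$ satisfies (\ref{1.2}), and by (\ref{7.1}) we have $Pf\in s^{-\kappa}A_1(P\D)$ for some $\Lambda$. By \cite[Theorem 1]{SX}, $k$ steps of that algorithm have error at most $C(r)k^{-r}$ on the set $A_1$ of any system satisfying (\ref{1.2}). So our error is at most $Cs^{-\kappa}m^{-r}$.

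Finally, take $s=\lceil m/2\rceil$ in either construction. It yields an approximant with the exponent $\beta+\kappa$, respectively $r+\kappa$, whose coefficients have polynomial bit length. The error of a proposed approximant can be computed to the required accuracy in polynomial time. So if ${\rm P}={\rm NP}$, an approximant with this exponent can be found in polynomial time. This completes the proofs of Theorems \ref{T1.1} and \ref{T1.2}.

\end{document}
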